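# Sharp rates and higher-order asymptotics for the heat equation in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation outside a compact hole in $\mathbb R^N$, $N\ge2$, with Dirichlet, Robin or Neumann conditions. For data with a first moment, we prove convergence to the asymptotic profile at the optimal rate $t^{-1/2}$ in every scaled $L^p$ norm, and we compute the next term. The heat kernel satisfies corresponding estimates, uniform in both space variables and with Gaussian errors. For $N\ge3$ this proves the rates conjectured by Cañizo, Gárriz and Quirós, and exceeds them for $N=3,4$. In the plane we replace logarithmic errors by algebraic ones. We also prove a moment expansion of arbitrary order.

## 1. Setting and previous results

Let $\mathscr C$ be the closure of a nonempty bounded open set with $C^2$ boundary $\Gamma$, and suppose that $\Omega=\mathbb R^N\setminus\mathscr C$ is connected. After a translation and a dilation, $0\in\operatorname{int}\mathscr C$ and $\mathscr C\subset\{|x|<1/2\}$. Split $\Gamma$ into two unions of components $\Gamma_D,\Gamma_R$, either possibly empty, and put
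$$Bu=u\ \text{ on }\Gamma_D,\qquad Bu=\partial_\nu u+bu\ \text{ on }\Gamma_R .$$
Here $0\le b\in C^1(\Gamma_R)$ and $\nu$ is the outer normal of $\Omega$. This includes all the boundary conditions of [DR1].

Let $A$ be the self-adjoint realization of $-\Delta$ with $Bu=0$, and let $K(x,y,t)$ be its heat kernel. For $u_0\in L^1(\Omega)$ put $u=e^{-tA}u_0$. We write $\langle x\rangle=1+|x|$ and
$$G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad \mathcal G(x,t)=t^{-N/2}e^{-c|x|^2/t},\qquad \|v\|_{p,t}=t^{\frac N2(1-\frac1p)}\|v\|_{L^p(\Omega)}.$$
The constants $c,C>0$ may change from line to line. There are two cases.

* **(R)** $N\ge3$, or $N=2$ with the Neumann condition on all of $\Gamma$.
* **(L)** $N=2$ with any other of our boundary conditions.

Let $\Phi$ and $\Psi=(\Psi_1,\dots,\Psi_N)$ be the harmonic functions with $B\Phi=B\Psi_i=0$ and the following behaviour at infinity:
$$\text{(R)}\quad \Phi\to1,\quad \Psi-x\to0;\qquad\qquad \text{(L)}\quad \Phi=\log(|x|/\rho)+o(1),\quad \Psi-x=O(1).$$
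They are constructed in §3, together with the radius $\rho>0$. If $N=3$, define $a$ by $\Phi=1-a/|x|+O(|x|^{-2})$. **If $N\neq3$, put $a=0$.** When the integrals converge, set
$$m=\int_\Omega u_0\Phi,\qquad \mathbf m=\int_\Omega u_0\Psi,\qquad I_s=\int_\Omega|u_0|\Phi\langle y\rangle^s\,dy .$$

The best previous results known to me are the following.

**General boundary conditions.** Domínguez-de-Tena and Rodríguez-Bernal [DR1] proved that $\|u-m\Phi G\|_{p,t}\to0$ for $N\ge3$, and that no rate holds for all $L^1$ data. In case (L) their theorem says only that $\|u\|_{p,t}\to0$. It excludes the planar Neumann problem. Bounded data are treated in [DR2].

**The Dirichlet kernel.** Collet, Martínez and San Martín [CMS] found its leading term for fixed $x,y$. Uchiyama [U] found it for $|x|,|y|=O(t)$, and remarked that some power rate could be derived for $N\ge3$.

**Dirichlet rates.** Cañizo, Gárriz and Quirós [CGQ] assume a uniform logarithmic Sobolev inequality, which they verify for smooth deformations of a ball. For $N\ge3$ and some $0<\lambda<\min(2,N-2)$ they prove
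$$|u-m\Phi G|\le CI_1\Phi(x)\,t^{-N/2-\lambda/4}.$$
They also prove a kernel estimate with $\lambda=\lambda(y)$, and leave open whether its exponent can be taken independent of $y$. They conjecture that the time factor above can be improved to $t^{-7/4}$ for $N=3$, to $t^{-5/2}\log t$ for $N=4$, and to $t^{-(N+1)/2}$ for $N\ge5$. For $N=2$ they prove
$$\Big|u-\frac{4m\Phi G}{\log^2t}\Big|\le \frac{CI_1\Phi(x)}{t\log^3t}.$$

## 2. New results

Throughout, $t\ge2$, $x,y\in\Omega$ and $1\le p\le\infty$. Put $\iota=1$ if $N\in\{2,4\}$, and $\iota=0$ otherwise.

**Theorem 1 (kernel, case (R)).** *We have*
$$|K(x,y,t)-\Phi(x)\Phi(y)G(x-y,t)|\le C\,t^{-1/2}\,\Phi(x)\Phi(y)\,\mathcal G(x-y,t).\tag{1}$$
*More precisely, let $\psi(x)=\Psi(x)-(x+ax/|x|)\Phi(x)$ and*
$$\begin{aligned}K_1={}&\big(\Phi(y)\psi(x)-\Phi(x)\psi(y)\big)\cdot\nabla G(x-y,t)\\&+a\,\Phi(x)\Phi(y)\Big(\frac1{|x|}+\frac1{|y|}\Big)\big(G(x-y,t)-G(|x|+|y|,t)\big),\end{aligned}$$
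*where $G(r,t)$ is the value of $G$ at radius $r$. Then*
$$|K-\Phi(x)\Phi(y)G(x-y,t)-K_1|\le C\,t^{-1}(\log t)^\iota\,\Phi(x)\Phi(y)\,\mathcal G(x-y,t).\tag{2}$$

In case (L), every hole behaves like a Dirichlet disc up to an algebraic error.

**Theorem 2 (kernel, case (L)).** *Let $K^\rho$ be the Dirichlet heat kernel of $\{|x|>\rho\}$, and put $\tilde x=\rho e^{\Phi(x)}x/|x|$. Then*
$$|K(x,y,t)-K^\rho(\tilde x,\tilde y,t)|\le C\,t^{-1/2}\min\Big(1,\frac{\Phi(x)\Phi(y)}{\log t}\Big)\mathcal G(x-y,t).$$

To describe solutions, we define a profile $V$, a weight $w\le1$ and a scale $\vartheta$. In case (R), put $V=\Phi G$, $w=\Phi$ and $\vartheta=1$. In case (L), with $H_0=H_0^{(1)}$ the Hankel function, put
$$V(x,t)=\frac1{\pi^2}\int_0^\infty e^{-tk^2}\operatorname{Im}\frac{H_0(k\rho e^{\Phi(x)})}{H_0(k\rho)}\,k\,dk,\qquad w=\min\Big(1,\frac{\Phi}{\log t}\Big),\qquad\vartheta=\frac1{\log t}.$$

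**Theorem 3 (sharp rate and second term).** *In both cases the following hold.*

*(a) If $I_0<\infty$, then*
$$\Big\|\frac{u-mV}{w}\Big\|_{p,t}\le C\int_\Omega|u_0|\Phi\,\min\Big(\vartheta,\frac{\langle y\rangle}{\sqrt t}\Big)dy .$$
*The right side is $o(\vartheta)$, and is at most $CI_1t^{-1/2}$.*

*(b) If $I_1<\infty$, then*
$$\Big\|u-mV-\frac{\mathbf m\cdot x+am|x|}{2t}\,G\Big\|_{p,t}=o(t^{-1/2}).\tag{3}$$
*In case (R) with $I_2<\infty$, the error is $O(t^{-1}(\log t)^\iota)$. Whenever $I_1<\infty$,*
$$\lim_{t\to\infty}\sqrt t\,\|u-mV\|_{p,t}=\tfrac12\big\|(\mathbf m\cdot x+am|x|)\,G(x,1)\big\|_{L^p(\mathbb R^N)}.\tag{4}$$

For $N\ge3$, part (a) contains the main theorem of [DR1]. With $p=\infty$ it gives the error $CI_1\Phi\,t^{-(N+1)/2}$ with no logarithmic Sobolev hypothesis. For $N=3$ this is $t^{-2}$, against the conjectured $t^{-7/4}$. In case (L) the error is $CI_1\Phi/(t^{3/2}\log t)$, against $CI_1\Phi/(t\log^3t)$ for the profile of [CGQ]. The planar Neumann problem is included.

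Estimate (1) settles the question of uniformity in $y$. By Young's inequality it also gives a rate that needs no moments. In case (R), for $p\le p'\le\infty$,
$$\big\|u-\Phi\,\big(G(\cdot,t)*(\Phi u_0)\big)\big\|_{L^{p'}(\Omega)}\le Ct^{-\frac12-\frac N2(\frac1p-\frac1{p'})}\|u_0\|_{L^p(\Omega)} .$$

The last result is an exterior analogue of the expansion of Duoandikoetxea and Zuazua [DZ]. In §7 we construct linearly independent real functions $P_\alpha$ that replace the monomials $x^\alpha$. They are polyharmonic and satisfy $BP_\alpha=0$ and $|P_\alpha|\le C\Phi\langle x\rangle^{|\alpha|}$.

**Theorem 4 (all orders).** *Fix $n\ge0$ and real $f_\alpha\in C_c^\infty(\Omega)$ with $\int f_\alpha P_\beta=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le n$. Put $U_\alpha=e^{-tA}f_\alpha$. If $I_n<\infty$ and $m_\alpha=\int u_0P_\alpha$, then in both cases*
$$\Big\|\frac1w\Big(u-\sum_{|\alpha|\le n}m_\alpha U_\alpha\Big)\Big\|_{p,t}\le Ct^{-n/2}\int_\Omega|u_0|\Phi\langle y\rangle^n\min\Big(1,\frac{\langle y\rangle}{\sqrt t}\Big)dy=o(t^{-n/2}).\tag{5}$$
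*In case (R), moreover,*
$$\Big|U_\alpha-\frac{(-1)^{|\alpha|}}{\alpha!}\Phi\,\partial^\alpha G\Big|\le Ct^{-(|\alpha|+1)/2}\,\Phi\,\mathcal G .\tag{6}$$

Thus, in case (R) with $I_n<\infty$, we have $\|u\|_{p,t}=o(t^{-n/2})$ exactly when $m_\alpha=0$ for all $|\alpha|\le n$.

The $U_\alpha$ are independent of $u_0$ but are not given in closed form. We do not optimize the constant $c$ in $\mathcal G$, so Uchiyama's relative asymptotics for $|x-y|\gg\sqrt t$ are not superseded.

**Method.** We expand the distorted plane waves of scattering theory [ST] at low frequency. Such expansions, including the summation of planar logarithms through a capacity, have a long history; see [SW, CD]. Sher [S] used low-energy analysis for long-time heat kernels on asymptotically conic manifolds. Here we need expansions uniform on all of $\Omega$, and we prove them directly. The Gaussian factors come from a Phragmén–Lindelöf argument modelled on Coulhon and Sikora [CS].

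## 3. Layer potentials

Besides standard elliptic regularity and properties of Bessel functions, we use two known facts.

**(F1)** $0\le K(x,y,s)\le C\mathcal G(x-y,s)$ for all $s>0$. This is [GS, Theorem 3.10] for the Neumann condition, and follows by domination for the others; see [DR1, §2].

**(F2)** Let $g^{(0)}$ be the Newtonian kernel, equal to $-\frac1{2\pi}\log|x|$ if $N=2$. For $\sigma\in\mathcal X=C^{0,1/2}(\Gamma)$ put $S_0\sigma=\int_\Gamma g^{(0)}(\cdot-z)\sigma(z)\,dS_z$. This function is continuous. It is $C^{1,1/2}$ up to $\Gamma$ from each side, with local norms at most $C\|\sigma\|_{\mathcal X}$. Its normal derivative jumps by $\sigma$. From the side of $\Omega$, $\partial_\nu S_0$ is $\frac12I$ plus a compact operator. For each union $\Gamma'$ of components, $S_0:C^{0,1/2}(\Gamma')\to C^{1,1/2}(\Gamma')$ is Fredholm of index zero. See [DLM, Chapters 4 and 6].

We write $\int\sigma$ for $\int_\Gamma\sigma\,dS$. We write $v=O_{\rm loc}(\eta)$ if the $C^{1,1/2}$ norm of $v$ on $\overline\Omega\cap\{|x|\le R\}$ is at most $C_R\eta$ for each $R\ge1$.

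### 3.1. Frequency zero

Suppose $v$ is harmonic, $Bv=0$ and $\liminf_{|x|\to\infty}v>0$. By the minimum principle and Hopf's lemma, $v>0$ on $\Omega\cup\Gamma_R$ and $\partial_\nu v<0$ on $\Gamma_D$. We call this property *positivity*.

Let $\mathcal Y=C^{1,1/2}(\Gamma_D)\times C^{0,1/2}(\Gamma_R)$. We claim that $M_0=BS_0:\mathcal X\to\mathcal Y$ is invertible. By (F2) it has index zero, so it suffices to prove injectivity. Let $v=S_0\sigma$ be real with $Bv=0$.

* If $N\ge3$ or $\int\sigma=0$, Green's identity gives $v=0$ in $\Omega$. Then $v=0$ in $\mathscr C$ too, so $\sigma=0$.
* Otherwise $N=2$, and we may normalize so that $v=\log|x|+o(1)$. Its mean on $|x|=1/2$ is $\log\frac12<0$, contradicting positivity.

Put $\sigma_0=M_0^{-1}B1$ and $q=\int\sigma_0$.

*Case (R).* Put $\sigma_1=M_0^{-1}Bx$, a vector of densities, and
$$\Phi=1-S_0\sigma_0,\qquad \Psi=x-S_0\sigma_1 .$$
The maximum principle gives $\Phi\le1$. If $N=3$, then $q=4\pi a$. If $N=2$, then $\sigma_0=0$, and $\int\sigma_1=0$ because $\Psi$ has zero flux. Hence, for $|x|\ge1$,
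$$\Phi\,(1+a/|x|)=1+O(|x|^{-2}),\qquad \psi=O(|x|^{-1}).\tag{7}$$

*Case (L).* Here $q\ne0$. Otherwise Green's identity would give $1-S_0\sigma_0\equiv1$, although $B1\neq0$. Put $\sigma_*=2\pi\sigma_0/q$ and $\log\rho=-2\pi/q$. Choose $x_0\in\mathbb R^2$ so that $\sigma_1=M_0^{-1}B(x-x_0)$ has integral zero, and put
$$\Phi=-\log\rho-S_0\sigma_*,\qquad\Psi=x-x_0-S_0\sigma_1 .$$
Then $\Phi=\log(|x|/\rho)+O(1/|x|)$, so $|\tilde x-x|\le C$. Positivity of the mean of $\Phi$ on $|x|=1/2$ gives $\rho<1/2$.

In both cases positivity gives $\Phi\ge c$ for $|x|\ge1$, and also
$$v=O_{\rm loc}(\eta),\quad v|_{\Gamma_D}=0\quad\Longrightarrow\quad |v|\le C_R\,\eta\,\Phi\ \text{ for }|x|\le R.\tag{8}$$
We put $\delta=\min(1,\Phi)$.

### 3.2. Small frequency

Let $0<|k|\le1/2$ and $0\le\arg k\le\pi/2$. Put $\ell=|\log|k||$ and $\varepsilon=|k|^2\ell^{\,\iota}$. The outgoing fundamental solution of $-\Delta-k^2$ is
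$$g_k(x)=\tfrac i4\big(k/(2\pi|x|)\big)^{N/2-1}H^{(1)}_{N/2-1}(k|x|).$$
The Bessel series give
$$g_k=\sum_{j\ge0}k^{2j}g^{(j)}+\tau(k)h_k,\qquad g^{(j)}(x)=|x|^{2j+2-N}(a_j+b_j\log|x|).\tag{9}$$
Here $h_k(x)$ is the mean of $e^{ik\omega\cdot x}$ over $|\omega|=1$, and $|a_j|+|b_j|\le C^{j+1}/j!$. For $j\ge1$ we have $-\Delta g^{(j)}=g^{(j-1)}$ away from the origin. With $\gamma$ Euler's constant,
$$\tau=-\tfrac1{2\pi}\big(\log\tfrac k2+\gamma\big)+\tfrac i4\quad(N=2),\qquad\tau=\tfrac{ik}{4\pi}\quad(N=3),\qquad\tau=O(\varepsilon)\quad(N\ge4).$$

Let $S_k$ and $S^{(j)}$ be the single layers with kernels $g_k$ and $g^{(j)}$. For $j\ge1$, $i\le2$ and $|x|\le R+1$ we have $|\nabla^ig^{(j)}|\le (C_R^j/j!)|x|^{3-N-i}$. So the $\frac12$-Hölder quotient of $\nabla g^{(j)}(\cdot-z)$ at $x,x'$ is at most
$$(C_R^j/j!)\big(|x-z|^{3/2-N}+|x'-z|^{3/2-N}\big).$$
The bracket has uniformly bounded integral over $\Gamma$. Thus the local $C^{1,1/2}$ norms of $S^{(j)}\sigma$ are at most $C_R^j\|\sigma\|_{\mathcal X}/j!$, and
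$$S_k\sigma=S_0\sigma+\tau\textstyle\int\sigma+O_{\rm loc}(\varepsilon\|\sigma\|_{\mathcal X}).\tag{10}$$

It follows that $M_k=BS_k$ has a uniformly bounded inverse for $0<|k|\le k_0$, if $k_0$ is small. Indeed, in case (R), $M_k\to M_0$. In case (L), $M_0^{-1}M_k$ is within $O(\varepsilon)$ of the map $\sigma\mapsto\sigma+\tau\sigma_0\int\sigma$. The inverse of this map is $\sigma\mapsto\sigma-\frac{\tau}{1+q\tau}\sigma_0\int\sigma$, which stays bounded as $|\tau|\to\infty$.

Put $\|\sigma\|_k=\|\sigma\|_{\mathcal X}+|\tau\int\sigma|$. Except for the planar Neumann problem,
$$\|M_k^{-1}F\|_k\le C\|F\|_{\mathcal Y}.\tag{11}$$
For $N\ge3$ this holds because $\tau$ is bounded. In case (L), apply $B$ to (10) and use $B1\ne0$.

Now let $k$ be real. Put $r_k=g_k-g^{(0)}-\tau$ and $E(s)=e^{is}-1-is$. Using (9) for $k|x|\le1$ and the large-argument Hankel bounds for $k|x|\ge1$, we get
$$\begin{aligned}
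N\ge4:&\quad |r_k(x)|\le C\varepsilon\quad\text{for }|x|\ge1/2;\\
N=3:&\quad r_k(x)=E(k|x|)/(4\pi|x|),\quad |r_k|\le Ck,\quad|\nabla r_k|\le Ck^2;\\
N=2:&\quad r_k(0)=0,\quad|\nabla r_k|\le Ck.
\end{aligned}\tag{12}$$
Likewise $|g_k|\le C(1+|\tau|)$ and $|\nabla g_k|\le C$ for $|x|\ge1/2$. Together with (10), this gives
$$\|S_k\sigma\|_{L^\infty(\Omega)}\le C\|\sigma\|_k,\qquad S_k\sigma=O_{\rm loc}(\|\sigma\|_k).\tag{13}$$

## 4. Distorted plane waves

For $\xi\in\mathbb R^N$ with $0<k=|\xi|\le k_0$, define
$$\sigma_\xi=M_k^{-1}Be^{i\xi\cdot x},\qquad\varphi(x,\xi)=e^{i\xi\cdot x}-S_k\sigma_\xi(x).$$
Then $(\Delta+k^2)\varphi=0$ in $\Omega$ and $B\varphi=0$.

**Lemma 5.** *In case (R), define for all $\xi$*
$$\varphi_0=\Phi e^{i\xi\cdot x},\qquad\varphi_1=i\xi\cdot\psi\,e^{i\xi\cdot x}+a\Phi\,\frac{e^{i\xi\cdot x}-e^{ik|x|}}{|x|}.$$
*Then $|\varphi_1|\le Ck\Phi$. For $k\le k_0$, we have $|\varphi-\varphi_0-\varphi_1|\le C\varepsilon\Phi$ on all of $\Omega$.*

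*Proof.* By (7) and (8), $|\psi|\le C\Phi$, which gives the first bound.

Put $\sigma'=(1-ika)\sigma_0+i\xi\cdot\sigma_1$. Then $\tau\int\sigma'=ika+O(\varepsilon)$, so (10) gives $M_k\sigma'=Be^{i\xi\cdot x}+O(\varepsilon)$. Therefore
$$\|\sigma_\xi-\sigma'\|_k\le C\varepsilon.\tag{14}$$
For $N\ge3$ this follows from (11). For $N=2$ we have $\sigma'=O(k)$, so the residual is in fact $O(k^2)$, and (14) follows from $|\tau|\le C\ell$.

Let $T=(1-ika)\Phi+i\xi\cdot\Psi$. By (10), (13) and (14), $\varphi=T+O_{\rm loc}(\varepsilon)$. The definition of $\psi$ gives the identity
$$\varphi_0+\varphi_1=T+\Phi\Big(1+\frac a{|x|}\Big)E(\xi\cdot x)-a\Phi\frac{E(k|x|)}{|x|}+i\xi\cdot\psi\,(e^{i\xi\cdot x}-1).\tag{15}$$
So $\varphi-\varphi_0-\varphi_1=O_{\rm loc}(\varepsilon)$. This difference vanishes on $\Gamma_D$, and (8) proves the claim for $|x|\le1$.

For $|x|\ge1$, (12) gives
$$\int_\Gamma r_k(x-z)\sigma'(z)\,dS_z=a\frac{E(k|x|)}{|x|}+O(\varepsilon).$$
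Here we used $\int\sigma'=4\pi a+O(k)$ when $N=3$. When $N=2$ we used $\int\sigma'=0$ and $\sigma'=O(k)$. By (13) and (14),
$$\varphi=T+E(\xi\cdot x)-a\frac{E(k|x|)}{|x|}+O(\varepsilon).$$
This differs from (15) by $O(\varepsilon)$, because of (7) and $|E(s)|\le s^2/2$. ∎

**Lemma 6.** *In case (L), put $L=2\pi\tau-\log\rho$, so that $|L|\asymp\ell$. Let $\varphi^\rho$ be the distorted wave for the Dirichlet disc of radius $\rho$. Then*
$$\varphi=\frac{1+i\xi\cdot x_0}{L}\Phi+i\xi\cdot\Psi+O_{\rm loc}(\varepsilon).\tag{16}$$
*Moreover, uniformly on $\Omega$,*
$$\varphi=e^{i\xi\cdot x}-1+\frac{\Phi(x)-2\pi r_k(x)}L+O(k),\tag{17}$$
$$|\varphi(x,\xi)|\le C\min(1,\Phi(x)/\ell),\qquad|\varphi(x,\xi)-\varphi^\rho(\tilde x,\xi)|\le Ck\,\delta(x).\tag{18}$$

*Proof.* By (10),
$$S_k\sigma_*=L-\Phi+O_{\rm loc}(\varepsilon),\qquad S_k\sigma_1=x-x_0-\Psi+O_{\rm loc}(\varepsilon).$$
Applying $B$ and using (11), we obtain
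$$\Big\|\sigma_\xi-\frac{1+i\xi\cdot x_0}L\sigma_*-i\xi\cdot\sigma_1\Big\|_k\le C\varepsilon .$$
With (13) this proves (16). It also shows that $\|\sigma_\xi-\sigma_*/L\|_k\le Ck$. By (12), $S_k\sigma_*=L-\Phi+2\pi r_k+O(k)$ on $\Omega$, and (17) follows.

On the bounded set $\{\Phi\le1\}$, (16) and (8) give $|\varphi-\Phi/L|\le Ck\Phi$. The disc has the same $L$, and its harmonic profile at $\tilde x$ equals $\Phi(x)$. This proves (18) on that set.

Now suppose $\Phi(x)>1$. Subtract (17) for the disc at $\tilde x$ from (17) for $\Omega$ at $x$. Since $|\tilde x-x|\le C$ and $|\nabla r_k|\le Ck$, the difference is $O(k)$. This is the second bound in (18).

For the first, (11) and (13) give $|\varphi|\le C$. If $|x|\le k^{-1/2}$, then (17) gives $\varphi=\Phi/L+O(k^{1/2})$. If $|x|>k^{-1/2}$, then $\Phi\ge c\ell$. In either case $|\varphi|\le C\Phi/\ell$. ∎

## 5. From low frequency to large time

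For a bounded Borel set $I\subset[0,\infty)$, the spectral projection $\mathbf 1_I(\sqrt A)$ has the real, symmetric, continuous kernel
$$\mu_{x,y}(I)=\big\langle e^{2sA}\mathbf 1_I(\sqrt A)K(\cdot,y,s),K(\cdot,x,s)\big\rangle,$$
where $s>0$ is arbitrary. We have $K(x,y,t)=\int e^{-tk^2}d\mu_{x,y}(k)$. There is no atom at $0$, since $\ker A=0$.

**Lemma 7.** *After decreasing $k_0$ if necessary,*
$$\mu_{x,y}(I)=(2\pi)^{-N}\int_{|\xi|\in I}\varphi(x,\xi)\overline{\varphi(y,\xi)}\,d\xi\qquad\text{for }I\subset[0,k_0],\tag{19}$$
$$|\mu_{x,y}|([0,k])\le C\delta(x)\delta(y)k^{N+4}\qquad\text{for }k\ge k_0.\tag{20}$$

*Proof.* Let $s\le1$ and $v=e^{-sA}f$. By (F1) and the spectral theorem,
$$\|v\|_\infty+\|\Delta v\|_\infty\le Cs^{-N/4-1}\|f\|_2 .$$
Elliptic $W^{2,p}$ estimates and (8) then give $|v(x)|\le C\delta(x)s^{-N/4-1}\|f\|_2$. Hence $\|K(\cdot,x,s)\|_2\le C\delta(x)s^{-N/4-1}$. Cauchy–Schwarz with $s=\min(1,k^{-2})$ proves (20).

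Formula (19) is classical; we include the argument. For $f\in C_c^\infty(\Omega)$ put
$$\sigma=M_k^{-1}B(g_k*f),\qquad \eta=f\,dx-\sigma\,dS,\qquad v=g_k*\eta .$$
If $\operatorname{Im}k>0$, then $v|_\Omega=(A-k^2)^{-1}f$. Locally, $v$ is continuous in $k$ up to the positive real axis. For real $k$, Green's identity and the asymptotics of $g_k$ give
$$\operatorname{Im}\int_\Omega v\bar f=\lim_{R\to\infty}\operatorname{Im}\int_{|x|=R}\bar v\,\partial_rv=\frac{k^{N-2}}{4(2\pi)^{N-1}}\int_{|\omega|=1}\Big|\int e^{ik\omega\cdot x}d\eta\Big|^2d\omega .$$

Let $|\xi|=k$. The integral $\int_\Gamma(\varphi\,\partial_\nu v-v\,\partial_\nu\varphi)$ vanishes from the side of $\Omega$ by the boundary condition. It vanishes from the side of $\mathscr C$ by Green's identity. Taking the jump gives $\int_\Gamma\sigma\varphi=\int_\Gamma\sigma_\xi v$. By Fubini's theorem,
$$\int_\Omega f\varphi-\int_\Gamma\sigma\varphi=\int\varphi\,d\eta=\int e^{i\xi\cdot x}d\eta-\int_\Gamma\sigma_\xi v .$$
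Thus $\int e^{i\xi\cdot x}d\eta=\int_\Omega f\varphi$. Stone's formula now yields
$$\langle\mathbf 1_I(\sqrt A)f,f\rangle=\frac2\pi\int_I\Big(\operatorname{Im}\int_\Omega v\bar f\Big)k\,dk=(2\pi)^{-N}\int_{|\xi|\in I}\Big|\int_\Omega f\varphi\Big|^2d\xi .$$
Polarization and the symmetry of $\mu_{x,y}$ give (19). ∎

The next lemma inserts a Gaussian factor into a spectral estimate with no loss in the rate.

**Lemma 8.** *Let $F(z)=\int_{[0,\infty)} e^{-zk^2}d\mu(k)$. Suppose that, for some $D,\kappa,J>0$ and $\beta\in\mathbb R$,*
$$|\mu|([0,k])\le Dk^\kappa|\log k|^\beta\quad(0<k\le k_0),\qquad|\mu|([0,k])\le Dk^J\quad(k\ge k_0).$$
*Let $d\ge0$. If $d>0$, suppose that $F(s)=O(e^{-d/s})$ as $s\downarrow0$, with any implied constant. Then*
$$|F(t)|\le CD\,t^{-\kappa/2}(\log t)^\beta e^{-d/(2t)}\qquad(t\ge2),$$
*where $C$ depends only on $\kappa,\beta,J,k_0$.*

*Proof.* Fix $t$ and put $D_t=Dt^{-\kappa/2}(\log t)^\beta$. For $k\le k_0$, both $|\log k|/\log t$ and its reciprocal are at most $C(1+|\log(k\sqrt t)|)$. Hence, for a suitable $J'$, we have $|\mu|([0,k])\le CD_t(1+tk^2)^{J'}$ for all $k$. Integration by parts gives
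$$|F(z)|\le CD_t(1+t/\operatorname{Re}z)^{J'}\qquad(\operatorname{Re}z>0).$$
This settles the case $d=0$.

For $d>0$, consider the holomorphic function
$$f(\zeta)=\zeta^{-2J'}e^{d\zeta/t}F(t/\zeta),\qquad \operatorname{Re}\zeta\ge\tfrac12 .$$
Since $\operatorname{Re}(t/\zeta)\ge t/(2|\zeta|^2)$, we have $|f(\zeta)|\le CD_te^{d\operatorname{Re}\zeta/t}$. By hypothesis $f$ is bounded on the real half-axis. The Phragmén–Lindelöf theorem in the two quadrants shows that $f$ is bounded. The same theorem in the half-plane then bounds $f$ by its supremum on $\operatorname{Re}\zeta=\frac12$. Thus $|f(1)|\le CD_te^{d/(2t)}$, which is the claim. ∎

We use Lemma 8 as follows. An integrand bounded by $Dk^s\ell^\beta$ for $|\xi|\le k_0$ gives the bound $CDt^{-(N+s)/2}(\log t)^\beta e^{-d/(2t)}$. If the integrand is bounded by a minimum, we apply the lemma to each entry. For $K$, the high-frequency hypothesis is (20), and (F1) allows $d=c|x-y|^2$.

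## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Lemma 5, suppressing $\xi$,
$$\varphi(x)\overline{\varphi(y)}=\varphi_0(x)\overline{\varphi_0(y)}+\big[\varphi_1(x)\overline{\varphi_0(y)}+\varphi_0(x)\overline{\varphi_1(y)}\big]+O(\varepsilon\Phi(x)\Phi(y)).$$
The bracket is $O(k\Phi(x)\Phi(y))$ for all $\xi\in\mathbb R^N$.

Integrate the explicit terms over $\mathbb R^N$ against $(2\pi)^{-N}e^{-tk^2}d\xi$. The first gives $\Phi(x)\Phi(y)G(x-y,t)$. We claim that the bracket gives $K_1$. The terms containing $e^{i\xi\cdot(x-y)}$ are immediate. The remaining terms occur only for $N=3$. Their mean over $|\xi|=k$ is $-a\Phi(x)\Phi(y)$ times
$$\frac{e^{ik|x|}\sin k|y|+e^{-ik|y|}\sin k|x|}{k|x||y|}=\frac{\sin k(|x|+|y|)}{k|x||y|}.$$
The identity $\frac1{2\pi^2}\int_0^\infty e^{-tk^2}k\sin(kr)\,dk=rG(r,t)$ proves the claim.

Since $|x|+|y|\ge|x-y|$, for fixed $x\ne y$ both explicit kernels are $O(e^{-c|x-y|^2/s})$ as the time $s\downarrow0$. Lemmas 7 and 8, applied to the two differences, give (1) and (2). ∎

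*Proof of Theorem 2.* By (18), for $\Omega$ and for the disc,
$$\big|\varphi(x)\overline{\varphi(y)}-\varphi^\rho(\tilde x)\overline{\varphi^\rho(\tilde y)}\big|\le Ck\min\big(1,\Phi(x)\Phi(y)/\ell\big).$$
Both spectral measures satisfy (20) with the same weight $\delta(x)\delta(y)$. Apply Lemma 8 with
$$d=c\min(|x-y|,|\tilde x-\tilde y|)^2\ge\tfrac c2|x-y|^2-C.\qquad∎$$

## 7. Proof of Theorem 4

**Step 1: the functions $P_\alpha$.** For a polynomial $Q$, define $\sigma[Q]\in\mathcal X$ by induction on the degree, starting from $\sigma[0]=0$, and then define $WQ$:
$$M_0\sigma[Q]=BQ-\sum_{j\ge1}BS^{(j)}\sigma[(-\Delta)^jQ],\qquad WQ=Q-\sum_{j\ge0}S^{(j)}\sigma[(-\Delta)^jQ].$$
The sums are finite and $W$ is linear. By construction, $BWQ=0$ and $\Delta WQ=W\Delta Q$ in $\Omega$.

Put $P_\alpha=W(x^\alpha)$. Then $P_0$ is a nonzero multiple of $\Phi$. The $P_\alpha$ with $|\alpha|\le1$ span the same space as $\Phi,\Psi_1,\dots,\Psi_N$.

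The map $W$ is injective. Otherwise, applying a power of $\Delta$, we would find a nonzero harmonic polynomial $Q$ with $Q=S_0\sigma[Q]$ in $\Omega$. This is impossible, because at infinity $S_0\sigma$ is a multiple of $\log|x|$ (possibly zero) plus $o(1)$. So the $P_\alpha$ are independent and the dual functions $f_\alpha$ exist.

For $|y|\ge1$, (9) gives
$$|S^{(j)}\sigma(y)|\le\frac{C^{j+1}}{j!}\langle y\rangle^{2j}\Lambda(y)\|\sigma\|_{\mathcal X},\tag{21}$$
where $\Lambda=1$ for $N\ge3$ and $\Lambda=\log(2+|y|)$ for $N=2$. We have $\Lambda\le C\Phi$ there, except for the planar Neumann problem. For that problem $\sigma[1]=0$, so only terms with $2j<|\alpha|$ occur in $P_\alpha$. Together with (8), this gives $|P_\alpha|\le C\Phi\langle y\rangle^{|\alpha|}$ in every case.

**Step 2: approximation of $\varphi$.** By (9),
$$\varphi=v-\sum_{j\ge0}k^{2j}S^{(j)}\sigma_\xi,\qquad v(y)=e^{i\xi\cdot y}-\tau\int_\Gamma h_k(y-z)\sigma_\xi(z)\,dS_z .$$
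The last term is the mean over $|\omega|=1$ of $\chi(\omega)e^{ik\omega\cdot y}$, where
$$\chi(\omega)=\tau\int_\Gamma e^{-ik\omega\cdot z}\sigma_\xi\,dS,\qquad|\chi|\le\Big|\tau\int\sigma_\xi\Big|+Ck|\tau|\,\|\sigma_\xi\|_{\mathcal X}.$$
In case (L), (11) gives $\chi=O(1)$. In case (R), (14) gives $\chi=O(k)$. Therefore $|\partial^\alpha v|\le Ck^{|\alpha|}$ on $\mathbb R^N$, and
$$\partial^\alpha v(0)=(i\xi)^\alpha+O(k^{|\alpha|+1})\qquad\text{in case (R)}.\tag{22}$$

Let $Q_n$ be the Taylor polynomial of $v$ of degree $n$ at $0$. Since $-\Delta v=k^2v$, we have $(-\Delta)^jQ_n=k^{2j}Q_{n-2j}$ for $2j\le n$. Hence
$$\varphi-WQ_n=(v-Q_n)-\sum_{2j\le n}k^{2j}S^{(j)}\big(\sigma_\xi-\sigma[Q_{n-2j}]\big)-\sum_{2j>n}k^{2j}S^{(j)}\sigma_\xi .\tag{23}$$
The first and last terms on the right are $O_{\rm loc}(k^{n+1})$. Apply $B$, which annihilates the left side, and solve for the term $j=0$ using $M_0^{-1}$. Induction on $n$ gives
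$$\|\sigma_\xi-\sigma[Q_n]\|_{\mathcal X}\le Ck^{n+1}.$$
We deduce that
$$|\varphi(y,\xi)-WQ_n(y)|\le C\Phi(y)\,(k\langle y\rangle)^n\min(1,k\langle y\rangle).\tag{24}$$
There are three regions to check.

* If $|y|\le1$, use that (23) is $O_{\rm loc}(k^{n+1})$ and apply (8).
* If $|y|\ge1$ and $k\langle y\rangle\le1$, use Taylor's theorem and (21) in (23). For the planar Neumann problem we must absorb $\Lambda$. In the first sum, $\langle y\rangle^{2j}\Lambda\le C\langle y\rangle^{n+1}$. In the second, $\|\sigma_\xi\|_{\mathcal X}\Lambda\le Ck\langle y\rangle\le C$.
* If $k\langle y\rangle>1$, use $|\varphi|\le C\Phi$ and $|WQ_n|\le C\Phi\sum_{i\le n}(k\langle y\rangle)^i$.

**Step 3: conclusion.** Define $\Pi h=\sum_{|\alpha|\le n}P_\alpha\int f_\alpha h$. Since $\Pi WQ_n=WQ_n$, estimate (24) implies
$$|(\varphi-\Pi\varphi)(y,\xi)|\le C\Phi(y)(k\langle y\rangle)^n\min(1,k\langle y\rangle).\tag{25}$$

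Consider
$$F(t)=K(x,y,t)-\sum_{|\alpha|\le n} P_\alpha(y)U_\alpha(x,t).$$
By (19), its low-frequency integrand is $\varphi(x,\xi)\overline{(\varphi-\Pi\varphi)(y,\xi)}$. By (20), for $k\ge k_0$ its measure has variation at most $C\delta(x)\Phi(y)\langle y\rangle^nk^{N+4}$ on $[0,k]$. By (F1) we may take
$$d=c\,\operatorname{dist}\Big(x,\{y\}\cup\bigcup_\alpha\operatorname{supp}f_\alpha\Big)^2 .$$
Lemma 8, with (25) and the bounds on $|\varphi(x,\xi)|$ from §4, gives
$$|F(t)|\le Cw(x,t)\Phi(y)\Big(\frac{\langle y\rangle}{\sqrt t}\Big)^n\min\Big(1,\frac{\langle y\rangle}{\sqrt t}\Big)\big(\mathcal G(x-y,t)+\mathcal G(x,t)\big).\tag{26}$$
Integrating against $u_0(y)$ and using Minkowski's inequality proves the bound in (5). It is $o(t^{-n/2})$ by dominated convergence.

In case (R), (22) and (24) give $\int f_\alpha\varphi=(i\xi)^\alpha/\alpha!+O(k^{|\alpha|+1})$. So the low-frequency integrand of $U_\alpha$ is
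$$\Phi(x)e^{i\xi\cdot x}\frac{(-i\xi)^\alpha}{\alpha!}+O\big(k^{|\alpha|+1}\Phi(x)\big).$$
Lemma 8 gives (6). ∎

## 8. Proof of Theorem 3

We first treat a fixed datum $f\in C_c^\infty(\Omega)$ with moments $m,\mathbf m$. We claim that
$$|e^{-tA}f-mV|\le C_f\,t^{-1/2}\,w\,\mathcal G,\tag{27}$$
$$\Big|e^{-tA}f-mV-\frac{\mathbf m\cdot x+am|x|}{2t}G\Big|\le C_f\,\mathcal G\cdot\begin{cases}t^{-1}(\log t)^\iota&\text{in case (R)},\\ t^{-1/2}/\log t&\text{in case (L)}.\end{cases}\tag{28}$$

**Case (R).** Estimate (27) follows from (1) and the mean value theorem for $G$.

For $y$ in a compact subset of $\Omega$, the following hold up to errors $O(t^{-1}\mathcal G(x,t))$:
$$G(x-y,t)\approx\Big(1+\frac{x\cdot y}{2t}\Big)G(x,t),\qquad\nabla G(x-y,t)\approx-\frac x{2t}G(x,t),$$
$$\Big(\frac1{|x|}+\frac1{|y|}\Big)\big(G(x-y,t)-G(|x|+|y|,t)\big)\approx\frac{|x|+x\cdot y/|y|}{2t}G(x,t).$$
Insert these in (2). Since $\psi(x)$ and $1-\Phi(x)$ are $O(1/|x|)$, we obtain
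$$K(x,y,t)=\Phi(y)V(x,t)+\frac{\Psi(y)\cdot x+a\Phi(y)|x|}{2t}G(x,t)+O\big(t^{-1}(\log t)^\iota\mathcal G(x,t)\big).\tag{29}$$
Integration against $f(y)$ gives (28).

**Case (L).** Put $r=|\tilde x|$ and $Z=\operatorname{Im}\big(H_0(kr)/H_0(k\rho)\big)$. We first check that $V$ satisfies the high-frequency and short-time hypotheses of Lemma 8.

For $k\ge k_0$, the Hankel bounds give $|Z|\le C\min(1,k(r-\rho))\le Ck\delta(x)$.

Let $\Theta(r,t)$ be the bounded solution of the heat equation outside the disc of radius $\rho$, with initial value $0$ and boundary value $1$. The classical formula [CJ, §13.5] is
$$\Theta(r,t)=1-\frac2\pi\int_0^\infty e^{-tk^2}Z\,\frac{dk}k .$$
Thus $2\pi V=\partial_t\Theta$. Comparison with a half-plane gives $0\le\Theta(r,s)\le\operatorname{erfc}\big((r-\rho)/(2\sqrt s)\big)$. Interior derivative estimates then give $V(x,s)=O(e^{-(r-\rho)^2/(8s)})$ as $s\downarrow0$. So, for both differences in (27) and (28), we may take $d\ge c|x|^2-C$.

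Let $\operatorname{Av}$ denote the mean over $|\xi|=k$. By rotational symmetry, $\operatorname{Av}\varphi^\rho(\tilde x,\xi)$ is $J_0(kr)$ minus a multiple of $H_0(kr)$. It vanishes at $r=\rho$, so
$$\operatorname{Av}\varphi^\rho(\tilde x,\xi)=J_0(kr)-J_0(k\rho)\frac{H_0(kr)}{H_0(k\rho)}=-iZ\,\overline{H_0(k\rho)}.$$
By (9), $L=\frac{i\pi}2H_0(k\rho)+O(\varepsilon)$. By (16),
$$\int f\bar\varphi=\frac m{\bar L}-i\xi\cdot\mathbf m+O(k/\ell).$$
Combining these with (18) yields
$$\operatorname{Av}\Big[\varphi(x,\xi)\int f\bar\varphi\Big]=\frac{2m}\pi Z-\operatorname{Av}\big[i\xi\cdot\mathbf m\,\varphi(x,\xi)\big]+O\big(k\delta(x)/\ell\big).\tag{30}$$

The first term, integrated against $(2\pi)^{-1}e^{-tk^2}k\,dk$ over $(0,\infty)$, is exactly $mV$. The other two terms are $O(k\min(1,\Phi(x)/\ell))$. Lemma 8 gives (27).

By (17), $\varphi-e^{i\xi\cdot x}$ is independent of the direction of $\xi$ up to $O(k)$. So the second term of (30) equals $-\operatorname{Av}[i\xi\cdot\mathbf m\,e^{i\xi\cdot x}]+O(k^2)$. The explicit part integrates to
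$$-\mathbf m\cdot\nabla G=\frac{\mathbf m\cdot x}{2t}G .$$
The total remainder is $O(k/\ell)$, and Lemma 8 gives (28).

**General data.** For (a), take $n=0$ in Theorem 4. Then $m_0U_0=m\,e^{-tA}f$ for a fixed $f$ with $\int f\Phi=1$. In case (L), (18) gives the additional bound $|\varphi-\Pi\varphi|\le C\Phi/\ell$. So in both cases (26) holds with $\min(\vartheta,\langle y\rangle/\sqrt t)$ in place of $\min(1,\langle y\rangle/\sqrt t)$. Combine this with (27), using $t^{-1/2}\le C\min(\vartheta,\langle y\rangle/\sqrt t)$. This proves the inequality in (a). Its right side is $o(\vartheta)$ by dominated convergence.

For (b), take $n=1$. The function $f=\sum_{|\alpha|\le1}m_\alpha f_\alpha$ has the same $m$ and $\mathbf m$ as $u_0$. By (5), $\|u-e^{-tA}f\|_{p,t}$ is $o(t^{-1/2})$, and is $O(t^{-1})$ if $I_2<\infty$. Now (28) gives (3) and its refinement. The substitution $x\mapsto\sqrt t\,x$ gives (4). ∎

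## 9. Sharpness

**Solutions.** The limit (4) is positive unless $\mathbf m=0$ and $am=0$. So the rate $t^{-1/2}$ in Theorem 3(a) is optimal for every hole, boundary condition and $p$. If $N=3$ and the condition is not pure Neumann, then $1-\Phi$ is a positive harmonic function, so $a>0$. The rate is then exactly $t^{-1/2}$ for every datum with $I_1<\infty$ and $m\ne0$.

**Estimate (1).** We have $\Psi\not\equiv x\Phi$. Otherwise $0=\Delta(x\Phi)=2\nabla\Phi$, so $\Phi=1$ and the condition is Neumann. But then $\partial_\nu\Psi=\nu\ne0$, a contradiction. Fix $y$ with $\Psi(y)\ne y\Phi(y)$ and take $|x|\asymp\sqrt t$ in (29). This shows that the factor $t^{-1/2}$ in (1) cannot be improved for any hole or boundary condition.

**Theorem 2.** Take a disc of radius $R$ with Robin coefficient $b=1/R$. Then $\rho=R/e$, $\tilde x=x$ and $\Psi=x$. For the Dirichlet disc of radius $\rho$, however, $\Psi=x(1-\rho^2/|x|^2)$. Apply (28) in both domains to one datum $f$ whose two vectors $\mathbf m$ differ. The two solutions then differ by order $t^{-3/2}$ in $L^\infty$. So the factor $t^{-1/2}$ in Theorem 2 cannot be improved in general.
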